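\documentclass[epj,nopacs,onecollarge]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A fourth-order discrete-to-continuous mapping for one-dimensional trapped mixtures at any repulsive interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study lattice descriptions of harmonically trapped one-dimensional mixtures with repulsive contact interactions. The usual mapping to a Hubbard model leaves an error of second order in the lattice spacing $a$, however its interaction parameter is chosen. We construct a lattice Hamiltonian with the same local Hilbert space, with terms on at most three neighboring sites, and with all coefficients in closed form. We prove that each of its energy levels differs from the continuous one by at most $Ca^4$. The constant does not depend on the interaction strength, so one estimate covers everything from the ideal gas to the impenetrable limit. The result holds for any fixed number of particles, for ground and excited states, and for Fermi-Fermi, Bose-Fermi and Bose-Bose mixtures with equal masses and couplings. Error bounds for densities and correlation functions are also obtained.
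\end{abstract}

\section{Introduction}

Cold atoms in tight waveguides realize one-dimensional (1D) gases with contact interactions, both with many particles \cite{Paredes} and with a few \cite{Serwane}. Their coupling $g$ can be tuned up to the impenetrable limit. Without a trap these gases are solved by the Bethe ansatz \cite{Lieb,Yang}. In a trap, the limit $1/g\to0$ is described by a spin chain \cite{Volosniev}. Between the limits one relies on numerical methods, most notably the density matrix renormalization group (DMRG) \cite{White}.

Standard DMRG works on a lattice, and its results must be translated to the continuum. Bellotti, Dehkharghani and Zinner \cite{Bellotti} did this for trapped two-component fermions by shifting and rescaling the spectrum of a Hubbard model and fitting its interaction, with the result $U=0.10291\,g$. They observed that the same relation worked for the other particle numbers and states they examined. The Hubbard discretization is discussed further in Refs.~\cite{Muth,Li}, and two-body lattice couplings were matched to effective field theory in Ref.~\cite{Valiente}.

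Higher accuracy is the aim of Symanzik's improvement program \cite{Symanzik}. The work closest to ours is that of Klein, Lee and Mei{\ss}ner \cite{Klein}, who reached errors of order $a^4$ for attractive bosons without a trap. They used an improved kinetic energy together with two- and three-body corrections, and fitted four couplings to continuum data at each spacing. The order was inferred from perturbative power counting and checked numerically for up to five particles at fixed $g$. Such an expansion gives no information when $ga$ is not small, as in the strongly interacting calculations of Ref.~\cite{Bellotti}. Other approaches change the local basis or the algorithm \cite{Dutta,Shankar,Kaplan,Transfer}, and their accuracy has been assessed numerically.

Here we give a lattice Hamiltonian with no fitted parameter and prove that it is accurate to fourth order for \emph{all} $g\ge0$, with a constant independent of $g$. It applies to trapped mixtures of any statistics. We know of no earlier lattice Hamiltonian shown to go beyond second order uniformly in the coupling.

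Sect.~\ref{sec.sm} introduces the Hamiltonians and the tools. The mapping is stated and proved in Sect.~\ref{sec.map}. Sect.~\ref{sec.strong} discusses strong interactions and compares with Ref.~\cite{Bellotti}, and Sect.~\ref{sec.conc} concludes.

\section{System and methods}\label{sec.sm}

We consider $N$ particles of equal mass in a harmonic trap, with the same coupling $g\ge0$ for every pair. Lengths are in oscillator units and energies in units of $\hbar\omega/2$. A mixture is specified by the subspace of wave functions that are symmetric or antisymmetric within each species. All constructions below respect these subspaces, and all wave functions may be taken real. Constants $C$ and symbols $O(\cdot)$ may depend on $N$ and on the number of levels considered, but never on $g$ or on $a\le1$.

\subsection{Continuous description}

The Hamiltonian is
\begin{equation}
H_c=H_0+V,\qquad H_0=-\Delta+2g\sum_{i<j}\delta(x_i-x_j),\qquad V=\sum_i x_i^2 .
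\end{equation}
We denote the quadratic forms of $H_0$ and $H_c$ by $q_0$ and $q$, and the levels of the mixture by $E_1\le E_2\le\dots$. The \emph{walls} $x_i=x_j$ cut $\mathbb R^N$ into $N!$ \emph{chambers}. Derivatives and Sobolev norms are always taken inside the chambers.

Let $u$ belong to the domain of every power of $H_0$. By Lemma~\ref{l1} below, $u$ is continuous and is smooth in each closed chamber, and $\partial_iu$ increases by $gu$ when $x_i$ passes $x_j$. The same holds for $H_0u=-\Delta u$. We record two consequences.

First, on the intersection of the walls of $r$ disjoint pairs, and for any derivative $\partial^\beta$ tangent to these walls,
\begin{equation}\label{absorb}
g^r\partial^\beta u\ \text{ is an $r$-fold jump of a derivative of $u$ of order }|\beta|+r .
\end{equation}
By taking limits this extends to points with further coincidences. This trade of powers of $g$ for derivatives makes our estimates uniform.

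Second, we can find the jumps of the second derivatives. Write $[\partial_i^ku]$ and $\{\partial_i^ku\}$ for the jump and the mean of the two one-sided values along the $x_i$ direction. At a point $x$, write $j\sim i$ if $j\ne i$ and $x_j=x_i$. Let $m_i$ be the number of such $j$, let $\tau$ be the number of coincident triples, and put $p_{ij}=\{\partial_iu\}+\{\partial_ju\}$.

When $x_i$ passes $x_j$, both $\Delta u$ and $\partial_l^2u$ with $l\neq i,j$ are continuous, while $(\partial_i+\partial_j)(\partial_i-\partial_j)u$ increases by $2g(\partial_i+\partial_j)u$. Hence $\partial_i^2u$ increases by $g(\partial_i+\partial_j)u$. In a chamber adjacent to $x$, with $\epsilon_{ij}=\mathrm{sgn}(x_i-x_j)$ and $\epsilon_i=\sum_{j\sim i}\epsilon_{ij}$, the limits at $x$ are therefore
\begin{equation}\label{jets}
\partial_iu=\{\partial_iu\}+\frac g2\epsilon_iu,\qquad
\partial_i^2u=\{\partial_i^2u\}+\frac g2\sum_{j\sim i}\epsilon_{ij}p_{ij}+\frac{g^2}4(\epsilon_i^2-m_i^2)u .
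\end{equation}
Indeed, the two sides have the same increments across walls and the same mean. For $n$ coincident particles $\sum_i(m_i^2-\epsilon_i^2)=4\binom n3$, so
\begin{equation}\label{jumps}
[\partial_iu]=gm_iu,\qquad [\partial_i^2u]=g\sum_{j\sim i}p_{ij},\qquad \sum_i\{\partial_i^2u\}=\Delta u+g^2\tau u .
\end{equation}

\subsubsection{Smoothness at arbitrary interaction strength}

We use the standard Sobolev embedding, trace and interpolation theorems on the chambers \cite{Adams}. In particular, with $\langle x\rangle=(1+|x|^2)^{1/2}$ and $0\le k<k'$,
\begin{equation}\label{interp}
\|\langle x\rangle^pf\|_{H^k}\le C\|f\|_{H^{k'}}^{k/k'}\,\|\langle x\rangle^{pk'/(k'-k)}f\|^{1-k/k'} .
\end{equation}

\begin{lemma}\label{l1}
For each integer $k\ge0$, $\|u\|_{H^k}\le C_k\|(1+H_0)^{k/2}u\|$ with $C_k$ independent of $g$.
\end{lemma}

\begin{proof}
Collect the values of a function in all chambers into a vector $\Phi$ on $\mathcal W=\{x_1<\dots<x_N\}$. Let $\pi_j$ exchange the occupants of positions $j$ and $j+1$. On $x_j=x_{j+1}$ the wall conditions read $\pi_j\Phi=\Phi$ and $(1+\pi_j)(\partial_{j+1}-\partial_j)\Phi=2g\Phi$. They are satisfied by the columns of Yang's matrix \cite{Yang}
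\[
\Phi_{\mathbf k}(x)=\sum_{P\in S_N}Y_P(\mathbf k)\,e^{i\sum_jk_{P(j)}x_j}.
\]
Here $Y_P$ is a product of factors $(\xi\pi_j+ig)/(\xi-ig)$ with $\xi=k_b-k_c$, one for each pair $b>c$ with $b$ to the left of $c$ in $P(1)\cdots P(N)$. These factors are unitary for real $\xi$ and are analytic contractions for $\mathrm{Im}\,\xi<0$. For vector-valued $F\in C_c^\infty(\mathcal W)$ set
\[
G_m(x)=\int\Phi_{\mathbf k}(x)\,\frac{\hat F(\mathbf k)}{(1+\mathbf k^2)^m}\,\frac{d^Nk}{(2\pi)^N}.
\]
Plancherel's theorem gives $\|G_m\|_{H^{2m}(\mathbb R^N)}\le C\|F\|$.

We claim that $G_0=F$ on $\mathcal W$, using the contour argument of Tracy and Widom \cite{Tracy}. The identity permutation gives $F$. For any other $P$, let $b$ be the largest index moved and $c$ the smallest entry to its right. Then $k_b$ enters the arguments $\xi$ only with a plus sign, and $k_c$ only with a minus sign. We may thus shift $k_b$ by $-i\eta$ and $k_c$ by $i\eta$. This produces the factor $\exp[-\eta(x_{P^{-1}c}-x_{P^{-1}b}+y_b-y_c)]$ with $y\in\mathrm{supp}\,F$. The term therefore vanishes as $\eta\to\infty$.

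The $G_m$ are smooth and obey the wall conditions, so Green's formula gives $G_m=(1+H_0)^{-m}F$ on $\mathcal W$. By density, this proves the bound for even $k$ and the wall conditions on the domain of $H_0$. Odd $k$ follow by interpolation. \qed
\end{proof}

\begin{lemma}\label{l2}
A normalized eigenfunction $\psi$ of $H_c$ with bounded energy $E$ satisfies $\|(1+H_0)^{5/2}\psi\|\le C$, and $\|\langle x\rangle^p\psi\|\le C_p$ for all $p$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $\zeta$ one has $q(\zeta\psi)=E\|\zeta\psi\|^2+\|\psi\nabla\zeta\|^2$. Taking truncated powers of $\langle x\rangle$ bounds all moments of $\psi$ and $\nabla\psi$ by induction. Hence $H_0\psi=(E-V)\psi$ lies in the domain of $H_0$, and
\[
H_0^2\psi=(E-V)^2\psi+4x\cdot\nabla\psi+2N\psi=:\varphi .
\]
Lemma~\ref{l1} bounds $\psi$ in $H^4$, and Eq.~\eqref{interp} bounds $\langle x\rangle^p\psi$ in $H^3$. Since $x\cdot\nabla$ is tangent to the walls, $\varphi$ has no jumps. By Eq.~\eqref{absorb}, $g\varphi$ on a wall consists of weighted traces of at most second derivatives of $\psi$. Thus $q_0(\varphi)\le C$. \qed
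\end{proof}

\subsection{Discrete description}

We use an infinite chain with sites $y\in\mathbb Z$, annihilation operators $c_{y\sigma}$ for species $\sigma$, and total occupations $n_y$. The Hubbard model of Ref.~\cite{Bellotti} has hopping $t$, trap $V_h\sum_yy^2n_y$ and on-site interaction $U$. Discretizing $H_c$ directly gives
\begin{equation}\label{param}
t=a^{-2},\qquad V_h=a^2,\qquad U=2st,\qquad s=ga .
\end{equation}
We keep these values and introduce
\begin{equation}
\theta(n)=1+\frac{s}{12}\,n(n-1),\qquad \kappa=\frac{s^2}{6(2+s)^2},\qquad
A_{y\sigma}=\sqrt{\frac{\theta(n_y)}{\theta(n_y+1)}}\;c_{y\sigma}.
\end{equation}
The dressed operators $A_{y\sigma}$ resemble $q$-bosons \cite{Bogoliubov}. From them we form
\begin{align*}
\Lambda_{y\sigma}&=2A_{y\sigma}-A_{y+1,\sigma}-A_{y-1,\sigma}+s\,n_yA_{y\sigma},\\
B_{y\sigma\sigma'}&=A_{y\sigma}(A_{y+1,\sigma'}-A_{y-1,\sigma'})+(A_{y+1,\sigma}-A_{y-1,\sigma})A_{y\sigma'} .
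\end{align*}
The new Hamiltonian is
\begin{multline}\label{H4}
H_4=t\sum_{y,\sigma}\Big(A^\dagger_{y\sigma}\Lambda_{y\sigma}+\frac1{12}\Lambda^\dagger_{y\sigma}\Lambda_{y\sigma}\Big)
+\frac{t\kappa}8\sum_{y,\sigma,\sigma'}B^\dagger_{y\sigma\sigma'}B_{y\sigma\sigma'}\\
+\frac{ts^2}{2}\sum_y\binom{n_y}{3}\frac{\theta(n_y-3)}{\theta(n_y)}+V_h\sum_yy^2n_y .
\end{multline}
Every term acts on at most three consecutive sites. For two-component fermions the three-body term vanishes and each site has the usual four states. The spectrum is discrete, and we denote the levels by $\tilde E_1\le\tilde E_2\le\dots$.

For the analysis we pass to functions on $a\mathbb Z^N$, with scalar product $\langle v,u\rangle=a^N\sum_xv(x)u(x)$ and norm $\|\cdot\|_a$. Let $D_i$ and $D_i^c$ be the forward and central difference quotients, let $\delta_{ij}$ be the indicator of $x_i=x_j$, and set
\[
L_i=D_i^*D_i+\frac ga\,m_i,\qquad B_{ij}=D_i^c+D_j^c,\qquad w=\prod_y\theta(n_y).
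\]
Let $w_i$, $w_{ij}$ and $w_{ijl}$ be the weight $w$ with the indicated particles deleted. Since $A_{y\sigma}=w^{1/2}c_{y\sigma}w^{-1/2}$, the state $a^{N/2}w^{1/2}v$ has squared norm $M(v,v)$ and energy $Q(v,v)$, where $M(v,u)=\langle v,wu\rangle$ and
\begin{multline}\label{Q}
Q(v,u)=\sum_i\Big(\langle v,w_iL_iu\rangle+\frac{a^2}{12}\langle L_iv,w_iL_iu\rangle\Big)
+\kappa\sum_{i<j}\langle B_{ij}v,w_{ij}\delta_{ij}B_{ij}u\rangle\\
+\frac{g^2}2\sum_{i<j<l}\langle v,w_{ijl}\delta_{ij}\delta_{jl}u\rangle+M(v,Vu).
\end{multline}
Here $w_i$ commutes with $L_i$, all weights are at least 1, and each term of $Q(v,v)$ is nonnegative. With $\|v\|_Q^2=Q(v,v)+M(v,v)$ we obtain
\begin{equation}\label{stab}
\|D_iv\|_a+\|aL_iv\|_a+\|gm_iv\|_a\le C\|v\|_Q,\qquad
a^N\!\!\sum_{|x_i-x_j|\le3a}\!\!v^2\le Ca\|v\|_Q^2 .
\end{equation}
The bound on $gm_iv$ uses $gm_i=aL_i-aD_i^*D_i$. The last bound is the discrete Sobolev inequality in $x_i$.

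\subsection{Variational method}

Our trial states are slightly smoothed eigenfunctions,
\begin{equation}
u=\big[1-(1-e^{-a^2H_0})^3\big]\psi ,
\end{equation}
evaluated on the lattice. The Feynman--Kac formula gives $|e^{-\eta H_0}\psi|\le e^{\eta\Delta}|\psi|$, so all moments of $u$ are bounded. Lemmas~\ref{l1} and~\ref{l2}, the spectral theorem and Eq.~\eqref{interp} then give, for integers $\mu\ge0$ and real $0\le k<5$,
\begin{equation}\label{ureg}
\|(1+H_0)^{k/2}(u-\psi)\|\le Ca^{5-k},\qquad
\|u\|_{H^{5+\mu}}+\|\langle x\rangle^2u\|_{H^{k+\mu}}\le Ca^{-\mu}.
\end{equation}
In particular $\int V(u-\psi)^2\le Ca^5$. The trial states $u_\alpha$ built from orthonormal eigenfunctions therefore satisfy
\begin{equation}\label{gramc}
\int u_\alpha u_{\alpha'}=\delta_{\alpha\alpha'}+O(a^5),\qquad q(u_\alpha,u_{\alpha'})=E_\alpha\delta_{\alpha\alpha'}+O(a^5).
\end{equation}

To pass from integrals to lattice sums we use Kuhn's triangulation \cite{Kuhn}, which cuts each lattice cube into $N!$ simplices according to the order of the fractional coordinates. Each simplex $T$ lies in one closed chamber, and for $p=1,2$
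\begin{equation}\label{sob}
\sup_T|f|\le Ca^{-N/p}\sum_{\mu\le N}a^\mu\|\nabla^\mu f\|_{L^p(T)} .
\end{equation}
Taylor remainders will be bounded by
\[
\Omega_k(x)=\langle x\rangle^2\sum_{\mu\le\mu_0}a^\mu\sup\{|\partial^\beta u(x')|:\ |x'-x|\le3a,\ |\beta|\le k+\mu\}.
\]
The integer $\mu_0$ depends only on $N$. We increase it when needed, so that $a\Omega_{k+1}=O(\Omega_k)$. Let $Z_d$ be the set of lattice points within $3a$ of an intersection of walls of codimension $d$, with $Z_0$ the whole lattice. A neighborhood of width $O(a)$ of such an intersection carries at most $Ca^d\|f\|^2_{H^{d'}}$ of $\int f^2$ when $d'>d/2$, by the trace theorem. Eqs.~\eqref{ureg} and~\eqref{sob} thus yield
\begin{equation}\label{count}
a^N\sum_{x\in Z_d}\Omega_k^2\le Ca^d\qquad\text{whenever }k+d/2<5 .
\end{equation}

The residual $\rho=(H_c-E)u=(H_c-E)(u-\psi)$ obeys $\|\rho\|\le Ca^{5/2}$ and $\|\rho\|_{H^{2+\mu}}\le Ca^{-\mu}$, by Eqs.~\eqref{interp} and~\eqref{ureg}. Interpolation and Eq.~\eqref{sob} give
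\begin{equation}\label{rho}
\|\rho\|_a\le Ca^2 .
\end{equation}

Eq.~\eqref{absorb} removes all explicit factors of $g$. On $x_i=x_j$ it gives $gu=O(\Omega_1)$ and $gp_{ij}=O(\Omega_2)$, since $p_{ij}$ is the mean of the two one-sided values of $(\partial_i+\partial_j)u$ along the wall. On $x_i=x_j=x_l$ it gives $g^2u=O(\Omega_2)$, since $gm_lu=[\partial_lu]$ and $\partial_l$ is tangent to $x_i=x_j$.

The weights are handled in the same way. Expanding the product, $w_i-1$ is a sum of terms $(ga/6)^r$, $r\ge1$, each supported where $r$ disjoint pairs not containing $i$ coincide. Consequently
\begin{equation}\label{weights}
w_i\,\partial_i^ku=O(\Omega_k),\qquad (w_i-1)\,\partial_i^ku=O(a\Omega_{k+1})\ \text{ with support on the walls}.
\end{equation}
The same holds for $w$ acting on $u$, for $w_{ij}$ acting on $gp_{ij}$, $\partial_i^2u$ and $\partial_j^2u$, and for $w_{ijl}$ acting on $gu$ and $g^2u$.

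Finally we need an Euler--Maclaurin formula. Let $F$ be a continuous function of $N'\le N$ variables, smooth in each closed chamber and rapidly decreasing with all its derivatives. Write $SF=a^{N'}\sum_xF(x)$, $|F|_k=\sum_{\mu\le\mu_0}a^\mu\|F\|_{W^{k+\mu,1}}$ and $\int_{jl}F=\int\delta(x_j-x_l)F$.

\begin{lemma}\label{l3}
One has $SF=\int F+O(a^2|F|_2)$ and
\[
SF=\int F-\frac{a^2}{12}\sum_{j<l}\int_{jl}[\partial_jF]+O(a^4|F|_4).
\]
\end{lemma}

\begin{proof}
Fix $x_2,\dots,x_{N'}$ on the lattice. All kinks in $x_1$ then lie on sites, so the trapezoidal rule on each bond gives
\[
a\sum_{x_1}F=F_1+O\Big(a^2\!\int|\partial_1^2F|\,dx_1\Big)
=F_1+\frac{a^2}{12}G+O\Big(a^4\!\int|\partial_1^4F|\,dx_1\Big).
\]
Here $F_1=\int F\,dx_1$ and $G=\int\partial_1^2F\,dx_1=-\sum_l[\partial_1F]_{x_1=x_l}$. Both are functions of the same class in $N'-1$ variables. The $W^{1,1}$ trace theorem gives $|F_1|_k\le C|F|_k$ and $|G|_2\le C|F|_4$. Since $F$ is continuous, $[\partial_jF_1]=\int[\partial_jF]\,dx_1$. The remainders are summed with Eq.~\eqref{sob}. Both formulas follow by induction on $N'$, using the first one for $G$. \qed
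\end{proof}

Suppose that $[\partial_jF]=2gF+R_{jl}$ on the wall $x_j=x_l$. Write $w=1+\frac s6\sum_{j<l}\delta_{jl}+w^{(2)}$, where $w^{(2)}$ collects the terms with $r\ge2$. The first formula of Lemma~\ref{l3}, applied on the wall to $gF=([\partial_jF]-R_{jl})/2$, shows that the middle term of $w$ cancels the contribution of $2gF$. Thus
\begin{equation}\label{wem}
S(wF)=\int F-\frac{a^2}{12}\sum_{j<l}\int_{jl}R_{jl}+S(w^{(2)}F)+O\Big(a^4|F|_4+a^4\sum_{j<l}|R_{jl}|_2\Big).
\end{equation}
This cancellation is the reason for our choice of $\theta$.

\section{Discrete-to-continuous mapping}\label{sec.map}

The levels of $H_4$ can be read as continuous levels directly, with no shift or rescaling.

\begin{theorem}\label{thm}
Fix the particle numbers, the statistics and a level index $\alpha$. There are constants $C$ and $a_0>0$ such that
\begin{equation}\label{main}
|\tilde E_\alpha-E_\alpha|\le Ca^4\qquad\text{for all }a\le a_0\text{ and all }g\ge0 .
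\end{equation}
Suppose also that $E_\alpha$ is nondegenerate, at distance at least $\Gamma\in(0,1]$ from the other levels of the mixture. Let $f(x_1,\dots,x_N)$ be smooth and bounded, with bounded derivatives. Then its expectation values in the $\alpha$-th eigenstates of $H_4$ and $H_c$ differ by at most $C_f(a^2+a^4/\Gamma)$, with $C_f$ independent of $g$, $a$ and $\Gamma$.
\end{theorem}

The proof has three steps. We compute the lattice energy of the trial states, show that they nearly solve the lattice equation, and then compare the spectra. A lattice point with exactly one coincident pair will be called \emph{simple}. All other lattice points on the walls belong to $Z_2$.

\subsection{Energy of the trial states}

We show that, for $u$ a trial state or a sum of two,
\begin{equation}\label{cons}
M(u,fu)=\int fu^2+O(a^4),\qquad Q(u,u)=q(u)+O(a^4),
\end{equation}
where $f$ is $V$ or a function as in the theorem.

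For $F=fu^2$ we have $R_{jl}=0$ in Eq.~\eqref{wem}, and $|F|_4\le C$ by Eq.~\eqref{ureg}. The term $w^{(2)}F$ is $O(a^2\Omega_2^2)$ and is supported in $Z_2$, so it contributes $O(a^4)$ by Eq.~\eqref{count}. This proves the first relation.

For the second, fix all particles but $i$ on the lattice. Taylor's formula on the two bonds adjacent to a site, together with $[\partial_iu]=gm_iu$, gives
\begin{equation}\label{Lu}
L_iu=-\{\partial_i^2u\}+O(a\Omega_3)\mathbf 1_{m_i>0}+O(a^2\Omega_4),
\end{equation}
with remainders involving only $x_i$-derivatives. On each bond,
\[
a(D_iu)^2=\int(\partial_iu)^2dx_i-\frac{a^2}{12}\int(\partial_i^2u)^2dx_i+O(a^5\Omega_4^2).
\]
We use $\{\partial_i^2u\}^2=\{(\partial_i^2u)^2\}-\frac14[\partial_i^2u]^2$ and apply the trapezoidal rule to $(\partial_i^2u)^2$. The integrals of $(\partial_i^2u)^2$ then cancel, leaving
\begin{equation}\label{line}
a\sum_{x_i}\Big(uL_iu+\frac{a^2}{12}(L_iu)^2\Big)=F_i-\frac{a^3}{48}\sum_{x_i}[\partial_i^2u]^2
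+O\Big(a^5\sum_{x_i}\Omega_4^2+a^4\!\!\sum_{x_i:\,m_i>0}\!\!\Omega_3^2\Big),
\end{equation}
where
\[
F_i=\int(\partial_iu)^2dx_i+g\sum_{j\ne i}u^2\big|_{x_i=x_j}.
\]
We multiply by $a^{N-1}w_i$ and sum over the other coordinates. The remainder is $O(a^4)$ by Eqs.~\eqref{count} and~\eqref{weights}. The other two terms are treated in turn.

\emph{The term $F_i$.} We need the kink of $F_i$ at $x_j=x_l$. The $x_j$-derivative of the integral contains the boundary term $-2gu\{\partial_iu\}$ at $x_i=x_j$, which jumps by $-2g^2u^2$ when $x_j$ passes $x_l$. The terms $gu^2$ with $x_i=x_j$ and with $x_i=x_l$ each have kink $4g^2u^2$, by Eq.~\eqref{jets}. Every remaining contribution has kink $2g$ times itself. Hence $[\partial_jF_i]=2gF_i+R_{jl}$ with
\[
R_{jl}=(-2+8-4)\,g^2u^2=2g^2u^2\big|_{x_i=x_j=x_l}.
\]

Next we check the remainders in Eq.~\eqref{wem}. Four derivatives of $F_i$ produce products of derivatives of $u$ of order at most 5 in the bulk and at most 4 on the walls. In $gu^2$ we let the factor with fewer derivatives absorb $g$. In $R_{jl}$ each factor absorbs one $g$, and two derivatives leave traces of order at most 3 in codimension 2. Every further derivative costs at most $1/a$. So $|F_i|_4+|R_{jl}|_2\le C$ by Eq.~\eqref{ureg}. Moreover
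\[
|S(w_i^{(2)}F_i)|\le Ca^{N+2}\sum_{Z_2}\Omega_3^2+Ca^{N+1}\sum_{Z_3}\Omega_2^2\le Ca^4 .
\]
Each triple arises from three choices of $i$, and therefore
\begin{equation}\label{Fi}
\sum_iS(w_iF_i)=q_0(u)-\frac{g^2a^2}2\sum_{i<j<l}\int\delta(x_i-x_j)\delta(x_j-x_l)\,u^2+O(a^4).
\end{equation}
The three-body term of $Q$ cancels this triple integral up to $O(a^4)$. To see this, apply the first formula of Lemma~\ref{l3} to $(gu)^2$ on $x_i=x_j=x_l$, and note that $(w_{ijl}-1)g^2u^2=O(a\Omega_2^2)$ is supported in $Z_3$.

\emph{The jump term.} It equals $-\frac{a^2}{48}\sum_i\langle[\partial_i^2u],w_i[\partial_i^2u]\rangle$. At a simple point of $x_i=x_j$ its summand is $-s^2p_{ij}^2/24$, by Eq.~\eqref{jumps}. On the same wall Taylor's formula gives $B_{ij}u=p_{ij}+\frac a4([\partial_i^2u]+[\partial_j^2u])+O(a^2\Omega_3)$. Since $\sqrt\kappa\le\min(1,s)$, it follows that
\begin{equation}\label{Bu}
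B_{ij}u=\Big(1+\frac s2\Big)p_{ij}+O(a^2\Omega_3)\ \text{ at simple points},\qquad
\sqrt\kappa\,w_{ij}B_{ij}u=O(a\Omega_2)\ \text{ on }x_i=x_j .
\end{equation}
We have chosen $\kappa$ so that $\kappa(1+s/2)^2=s^2/24$. Hence the $B$ term of $Q$ cancels the jump term at simple points, up to $O(a^3\Omega_3^2)$. At the other wall points both summands are $O(a^2\Omega_2^2)$. By Eq.~\eqref{count} the total is $O(a^4)$. Adding the trap term completes the proof of Eq.~\eqref{cons}.

\subsection{The lattice equation}

Let $u$ be the trial state of an eigenfunction with energy $E$. We show that
\begin{equation}\label{res}
|Q(v,u)-EM(v,u)|\le Ca^2\|v\|_Q\qquad\text{for every lattice function }v .
\end{equation}
Write $\simeq$ for equality up to terms with this bound. By Eqs.~\eqref{stab} and~\eqref{count}, two kinds of terms may be dropped:
\begin{itemize}
\item[(i)] $\langle Tv,R\rangle$, where $T$ is $1$, $D_i$, $B_{ij}$, $aL_i$ or $gm_i$, and $\|R\|_a\le Ca^2$. This includes $R=O(a^2\Omega_4)$, and $R=O(a\Omega_2)$ supported in $Z_2$.
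\item[(ii)] $\langle v,R\rangle$, where $R=O(a\Omega_3)$ is supported in $Z_1$.
\end{itemize}

We first remove the weights, using Eqs.~\eqref{weights} and~\eqref{Bu}. The functions $(w-1)(V-E)u$ and $(w_i-1)L_iu$ are of type (ii). The weight corrections in the remaining terms are of type (i), with $T=aL_i$, $B_{ij}$ and $gm_i$ respectively. Next, Eqs.~\eqref{jumps}, \eqref{rho} and~\eqref{Lu} give
\[
\sum_i\langle v,L_iu\rangle+\langle v,(V-E)u\rangle\simeq-g^2\langle v,\tau u\rangle .
\]
Using Eq.~\eqref{Lu} once more, we are left with
\begin{equation}\label{left}
Q(v,u)-EM(v,u)\simeq-\frac{g^2}2\langle v,\tau u\rangle-\frac{a^2}{12}\sum_i\langle L_iv,\{\partial_i^2u\}\rangle
+\kappa\sum_{i<j}\langle B_{ij}v,\delta_{ij}B_{ij}u\rangle .
\end{equation}

In the middle term, the part $gm_i/a$ of $L_i$ may be dropped. At a simple point it involves $ag(\partial_i^2+\partial_j^2)u$, and $(\partial_i^2+\partial_j^2)u=-H_0u-\sum_{l\ne i,j}\partial_l^2u$. Eq.~\eqref{absorb}, applied to $H_0u$ and to $u$, shows that this is of type (ii). At the other wall points it is of type (i) with $T=gm_i$.

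For the part $D_i^*D_i$, let $e_i$ be the unit vectors and use
\[
D_i\{\partial_i^2u\}(x)=\frac{[\partial_i^2u](x)+[\partial_i^2u](x+ae_i)}{2a}+O(\Omega_3).
\]
With Eq.~\eqref{jumps}, the middle term becomes
\[
\simeq-\frac a{12}\sum_i\langle D_i^cv,[\partial_i^2u]\rangle=-\frac s{12}\sum_{i<j}\langle B_{ij}v,\delta_{ij}p_{ij}\rangle .
\]
In the last term of Eq.~\eqref{left}, Eq.~\eqref{Bu} allows us to replace $B_{ij}u$ by $(1+s/2)p_{ij}$ with an error of type (i). The two terms thus combine to
\begin{equation}\label{dip}
-\gamma\sum_{i<j}\langle B_{ij}v,\delta_{ij}p_{ij}\rangle,\qquad \gamma=\frac s{12}-\kappa\Big(1+\frac s2\Big)=\frac s{6(2+s)} .
\end{equation}

We now sum by parts along the wall. With $e=e_i+e_j$ and $\bar v(x)=\frac12\big(v(x+ae_i)+v(x+ae_j)\big)$,
\[
-\langle B_{ij}v,\delta_{ij}p_{ij}\rangle=a^{N-1}\sum_{x_i=x_j}\bar v(x)\big(p_{ij}(x+ae)-p_{ij}(x)\big).
\]
Let $\nu$ be the number of further particles on the site of the pair. By Eq.~\eqref{jets}, $p_{ij}$ jumps by $2g\nu u$ as the pair passes that site, and takes the mean value there. Therefore
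\[
p_{ij}(x+ae)-p_{ij}(x)=g(\nu u)(x)+g(\nu u)(x+ae)+O\big(a\sup|(\partial_i+\partial_j)^2u|\big).
\]
The remainder gives a term of type (ii), because $\gamma\le ga/12$ and the derivative is tangent to the wall. In the other two terms we replace $\bar v(x)$ by $v(x)$ and $v(x+ae)$ respectively. The error is of type (i), since $g^2u=O(\Omega_2)$ where $\nu\ge1$. As $\sum_{i<j}\delta_{ij}\nu=3\tau$, the expression in Eq.~\eqref{dip} is $\simeq g^2\langle v,\tau u\rangle/(2+s)$. Altogether
\[
Q(v,u)-EM(v,u)\simeq\Big(\frac1{2+s}-\frac12\Big)g^2\langle v,\tau u\rangle=-\frac{a}{2(2+s)}\langle gv,g^2\tau u\rangle .
\]
This is of type (i) with $T=gm_i$, which proves Eq.~\eqref{res}.

\subsection{Comparison of the spectra}

The last step follows the usual pattern of finite-element eigenvalue analysis \cite{Babuska}. Each $E_\alpha$ is bounded uniformly in $g$, as trial functions vanishing on the walls show. It is also at least its value at $g=0$, which tends to infinity with $\alpha$. So there is a $K_0$ independent of $g$ such that, for every $g$, some $K$ with $\alpha\le K<K_0$ has $E_{K+1}-E_K\ge1/K_0$.

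Polarizing Eq.~\eqref{cons} and using Eq.~\eqref{gramc} gives, for indices up to $K_0$,
\begin{equation}\label{gram}
M(u_\beta,u_{\beta'})=\delta_{\beta\beta'}+O(a^4),\qquad Q(u_\beta,u_{\beta'})=E_\beta\delta_{\beta\beta'}+O(a^4).
\end{equation}
The min-max principle then yields $\tilde E_\beta\le E_\beta+Ca^4$.

To exclude spurious low levels, let $Iv$ be the piecewise linear interpolant of $v$ on Kuhn's triangulation. It has the same permutation symmetry as $v$, and $\|\nabla Iv\|^2=\sum_i\|D_iv\|_a^2$. By convexity,
\[
0\le I(v^2)-(Iv)^2\le Ca^2|\nabla Iv|^2 .
\]
The integrals of $I(v^2)$ over $\mathbb R^N$ and over each wall equal the corresponding lattice sums. The nodal basis functions are even about their nodes, so $\int VI(v^2)=\langle v,(V+O(a^2))v\rangle$. Finally $w-1\le\frac s{12}\sum_im_iw_i$, which gives $M(v,v)-\|v\|_a^2\le a^2Q(v,v)/12$. Hence
\[
q(Iv)\le Q(v,v)+Ca^2M(v,v),\qquad \|Iv\|^2\ge M(v,v)-Ca^2Q(v,v).
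\]
The min-max principle now gives $E_\beta\le\tilde E_\beta+Ca^2$. In particular $\tilde E_{K+1}\ge E_K+1/(2K_0)$ for small $a$.

Let $\Pi$ be the $M$-orthogonal projection onto the first $K$ lattice eigenvectors, and put $v_\beta=(1-\Pi)u_\beta$ for $\beta\le K$. The gap and Eq.~\eqref{res} imply
\[
C^{-1}\|v_\beta\|_Q^2\le(Q-E_\beta M)(v_\beta,v_\beta)=(Q-E_\beta M)(v_\beta,u_\beta)\le Ca^2\|v_\beta\|_Q .
\]
Thus $\|v_\beta\|_Q\le Ca^2$. The ranges of $\Pi$ and $1-\Pi$ are orthogonal for both $Q$ and $M$, so Eq.~\eqref{gram} remains true with $\Pi u_\beta$ in place of $u_\beta$. These $K$ vectors form a basis of the range of $\Pi$. After symmetric orthonormalization, the matrix of $H_4$ in this basis is $\mathrm{diag}(E_1,\dots,E_K)+O(a^4)$. Weyl's inequality proves Eq.~\eqref{main}.

If $E_\alpha$ is isolated by $\Gamma$, the $\alpha$-th eigenvector of this matrix is within $O(a^4/\Gamma)$ of the $\alpha$-th basis vector, up to sign. The lattice eigenvector is then within $O(a^2+a^4/\Gamma)$ of $\pm u_\alpha$ in the norm $M$. The first relation in Eq.~\eqref{cons} and $\|u_\alpha-\psi_\alpha\|\le Ca^5$ give the bound on expectation values. This completes the proof of Theorem~\ref{thm}. \qed

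\section{Strongly interacting systems}\label{sec.strong}

\subsection{Two particles}

The uniformity in $g$ can be checked in closed form for two particles at zero total momentum without a trap. In lattice units the $B$ term vanishes, and the relative wave function obeys
\[
\Big(L+\frac{L^2}{12}\Big)u=\varepsilon\Big(1+\frac s6\delta_{n,0}\Big)u,\qquad (Lu)_n=2u_n-u_{n+1}-u_{n-1}+s\delta_{n,0}u_n .
\]
Put $\lambda=2-2\cos k$ and $\varepsilon=\lambda+\lambda^2/12$, and define $z<1$ by $z+1/z=14+\lambda$. The even solution is $u_n=\cos(k|n|+\chi)+bz^{|n|}$. With $\zeta=1/z-z$ and $c=2\sin k\sin\chi+s\cos\chi$, the equations at $n=\pm1$ and $n=0$ read
\[
c+b(\zeta+s)=0,\qquad (6+\lambda)c=\varepsilon s(\cos\chi+b).
\]
They give
\begin{equation}
\tan\chi=-\frac s{2\sin k}\Big(1-\frac{\varepsilon}{6+\lambda+\varepsilon s/(\zeta+s)}\Big)=-\frac s{2k}\big(1+O(k^4)\big).
\end{equation}
The continuous result is $-s/2k$. The relative error is of fourth order for every $s$, while the Hubbard model gives $-s/(2\sin k)$.

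\subsection{Trapped mixtures}

The calculations of Ref.~\cite{Bellotti} use $V_h/t=7\cdot10^{-6}$. By Eq.~\eqref{param} this ratio is $a^4$, so $a=0.05144$ and $U/t=2ga=0.10287\,g$. This accounts for the fitted coefficient $0.10291$ to four parts in $10^4$.

No adjustment of $U$ can make that mapping better than second order. In momentum space the one-body Hubbard problem is Mathieu's equation with parameter $4/a^4$. Its levels are $2n+1-a^2(2n^2+2n+1)/16+O(a^4)$, up to a constant \cite{DLMF}. Ref.~\cite{Bellotti} subtracts the lowest level, divides by the first spacing and restores the zero-point energy. In units of $\hbar\omega$ this gives $n+\frac12-a^2n(n-1)/16+O(a^4)$.

Every Fermi-Fermi mixture contains the spatially antisymmetric states, which do not depend on $U$. The lowest of them belongs to the ground multiplet at $1/g=0$, and its mapped energy is off by
\begin{equation}
-\frac{N(N-1)(N-2)}{48}\,a^2\,\hbar\omega+O(a^4).
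\end{equation}
Theorem~\ref{thm} replaces this error of order $(V_h/t)^{1/2}$ by one of order $V_h/t$. For the lattice above the small parameter drops from $2.6\cdot10^{-3}$ to $7\cdot10^{-6}$.

At large $g$ the levels form spin multiplets with splittings of order $1/g$ \cite{Volosniev}. For a level isolated by such a splitting, the theorem bounds the relative error of the splitting by $Cga^4$. It bounds the error of smoothly averaged densities and pair correlations, resolved by species, by $C_f(a^2+ga^4)$. The spin structure is thus reproduced whenever $g\ll a^{-4}$, a range that extends far beyond $ga\sim1$.

\section{Conclusion}\label{sec.conc}

We have constructed a three-site lattice Hamiltonian whose levels agree with those of a trapped 1D contact gas to fourth order in the lattice spacing. The mapping is explicit and is the same for all states, particle numbers and statistics. Its error bound is uniform over all repulsive couplings. The uniformity rests on the Bethe ansatz for the untrapped gas, which controls the derivatives of the trapped eigenstates, and on the contact condition, which trades powers of $g$ for such derivatives.

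The result has limits. The constants depend on the particle number and the level and have not been evaluated. The chain is infinite, and the masses and couplings are equal. The energy bound is absolute, so it does not control spin splittings for $g\gtrsim a^{-4}$, where the spin chain of Ref.~\cite{Volosniev} is the appropriate tool.

Our theorem concerns exact lattice eigenstates. It does not remove the near-degeneracy that hinders DMRG at large $U/t$ \cite{Bellotti}, and we have performed no numerical calculations. Since $H_4$ allows a coarser lattice at the same order of accuracy, a natural next step is to test how much it helps such calculations in practice.

\end{document}
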